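\documentclass{amsart}

\usepackage{amssymb, mathtools}

\newcommand{\Om}{\Omega}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Mal'tsev products of varieties]{Mal'tsev products of varieties:\\
a short proof of the Penza--Romanowska theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Penza and Romanowska found a sufficient condition for the Mal'tsev product of a
variety and a term idempotent variety to be a variety. We give a short proof of
their theorem directly from the definitions. It needs no replica congruences,
no equational base for the product, and no recursive construction of terms. The
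same argument yields their theorem on purely polarized varieties, which was
originally proved separately.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This note concerns the main theorem of the paper~\cite{PR22} by Penza and
Romanowska. All the notions needed to state and prove it are recalled here.

Fix a finitary similarity type with set of operation symbols $\Om$, and two
varieties $\mcV$ and $\mcW$ of this type. An algebra $B$ lies in the
\emph{Mal'tsev product} $\mcV \circ \mcW$ if it has a congruence $\theta$ with
two properties: $B/\theta \in \mcW$, and those $\theta$-classes which are
subalgebras of $B$ are members of $\mcV$. We call such a congruence a
\emph{witness} for~$B$. The class $\mcV \circ \mcW$ need not be a variety,
since a homomorphic image of $B$ may have no witness.

An element $a$ of an algebra is an \emph{idempotent} if
$\omega(a,\dots,a) = a$ for all $\omega \in \Om$. Similarly, a term $t$ is a
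\emph{term idempotent} of $\mcW$ if
\[
\mcW \models \omega(t,\dots,t) = t \quad \text{for all } \omega \in \Om.
\]
Terms $p$ and $q$ are \emph{$\mcW$-equivalent} if $\mcW \models p = q$. The
variety $\mcW$ is \emph{term idempotent} if any two distinct $\mcW$-equivalent
terms are both term idempotents of $\mcW$ \cite[Def.~3.2]{PR22}. Idempotent
varieties have this property, and so does the variety of constant semigroups.

The theorem in question gives a condition under which $\mcV \circ \mcW$ is a
variety for a term idempotent $\mcW$. To prove it, we cover a homomorphic image
of $B$ by the images of the $\mcW$-equivalence classes of terms. Each of these
sets is a singleton or a $\mcV$-algebra, and any two of them that meet are
contained in a third. Their directed unions are therefore the classes of a
witness.

Section~\ref{S:summary} recalls the theorem and compares its original proof
with the present one. The new proof occupies Section~\ref{S:Main}.
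Section~\ref{S:cor} records what else the argument gives, and ends with an
example.

Algebras are nonempty. We write $X\Om$ for the algebra of terms over a set $X$.
Its quotient by $\mcW$-equivalence is the free $\mcW$-algebra over $X$. For this
fact, Birkhoff's theorem and other basic universal algebra, see~\cite{CB12}.

\section{Earlier results and their proofs}\label{S:summary}

We begin with two classical facts, the second due to Mal'tsev~\cite{M67}. Their
proofs are included for completeness.

\begin{lemma}\label{L:basic}
\leavevmode
\begin{itemize}
\item[(i)] A class $a/\theta$ of a congruence $\theta$ is a subalgebra as soon
as $\omega(a,\dots,a) \mathrel{\theta} a$ for all $\omega \in \Om$. In
particular, a class containing a subalgebra is a subalgebra.
\item[(ii)] Subalgebras and direct products of members of $\mcV \circ \mcW$
belong to $\mcV \circ \mcW$.
\end{itemize}
\end{lemma}
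\begin{proof}
(i) If $a_1,\dots,a_n \in a/\theta$, then
$\omega(a_1,\dots,a_n) \mathrel{\theta} \omega(a,\dots,a) \mathrel{\theta} a$.

(ii) By (i), the restriction of a witness to a subalgebra is a witness. A
product of witnesses is also a witness: if one of its classes is a subalgebra,
then so are the projections of that class, and the class is their product.
\end{proof}

Here is the result to be reproved.

\begin{theorem}[{\cite[Th.~4.1]{PR22}}]\label{T:PR}
Suppose that $\mcW$ is term idempotent, and that terms $f(x,y,z)$ and
$g(x,y,z)$ satisfy the following conditions:
\begin{itemize}
\item[(a)] $\mcV \models f(x,y,y) = x$ and $\mcV \models g(x,x,y) = y$,
\item[(b)] $\mcW \models f(x,x,y) = g(x,x,y)$,
\item[(c)] $f(x,x,y)$ is a term idempotent of $\mcW$.
\end{itemize}
Then $\mcV \circ \mcW$ is a variety.
\end{theorem}

Bergman, Penza and Romanowska~\cite{BPR20} had treated the case where $\mcV$ is
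strongly irregular and $\mcW$ is equivalent to the variety of semilattices. The
case of an idempotent $\mcW$ and binary terms $f$ and $g$ is
\cite[Th.~3.3]{PR21}.

The proof in~\cite{PR22} has seven steps. It draws on two results
of~\cite{PR21}. One describes the identities of $\mcV \circ \mcW$. The other
describes the $\mcW$-replica congruence (the least congruence with quotient in
$\mcW$) as the transitive closure of a relation $\varrho^0$. The first step
shows that $\varrho^0$ is transitive, and the second that its classes which are
subalgebras satisfy the two-variable identities of $\mcV$. The next three
construct and evaluate a doubly indexed recursive family of terms, in order to
represent any finitely many elements of such a class by $\mcW$-equivalent term
idempotents. The last two deduce the theorem.

Two ingredients of that proof are retained below: the aim of representing
finitely many elements simultaneously, and the equalities $f(a,b,b) = a$ and
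$g(b,b,c) = c$ used in its first step. A binary form of this computation
already occurs in \cite[Lem.~4.4 of the arXiv version]{BPR20}. We also use the
familiar fact that the image of a congruence under a surjective homomorphism is
reflexive, symmetric and compatible (see e.g.~\cite{CCHL}).

The simplification comes from applying the two equalities to whole classes of
terms. The class that they produce does not depend on the elements $a$, $b$
and~$c$. One computation therefore gives both transitivity and simultaneous
representation, and the second through fifth steps of the original proof become
unnecessary.

\section{A short proof that $\mcV \circ \mcW$ is a variety}\label{S:Main}

Of the previous section, only Lemma~\ref{L:basic} will be used. Condition (c)
plays no part, so we prove Theorem~\ref{T:PR} in the following form.

\begin{theorem}\label{T:main}
Suppose that $\mcW$ is term idempotent, and that terms $f(x,y,z)$ and
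$g(x,y,z)$ satisfy the following conditions:
\begin{itemize}
\item[(a)] $\mcV \models f(x,y,y) = x$ and $\mcV \models g(x,x,y) = y$,
\item[(b)] $\mcW \models f(x,x,y) = g(x,x,y)$.
\end{itemize}
Then $\mcV \circ \mcW$ is a variety.
\end{theorem}
\begin{proof}
Let $B$ be an algebra with a witness $\theta$, and let $h \colon B \to A$ be a
surjective homomorphism. By Lemma~\ref{L:basic}(ii) and Birkhoff's theorem, it
suffices to find a witness for $A$.

Choose a set $X$ and a surjective homomorphism $e \colon X\Om \to B$. Let
$F \in \mcW$ be the quotient of $X\Om$ by $\mcW$-equivalence. Each $s \in F$ is
a set of terms, and we call its image
\[
A_s \coloneqq h(e(s))
\]
a \emph{piece} of $A$. The pieces cover $A$. Since $h$ and $e$ are
homomorphisms, for every term $t(x_1,\dots,x_n)$ and all $s_1,\dots,s_n \in F$
we have
\begin{equation}\label{E:pieces}
t(A_{s_1},\dots,A_{s_n}) \subseteq A_{t(s_1,\dots,s_n)}.
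\end{equation}

\smallskip
\textbf{A}. \emph{A piece $A_s$ with more than one element is a subalgebra
belonging to $\mcV$.}

\smallskip
The class $s$ contains two distinct terms. They are term idempotents of $\mcW$,
so $s$ is a subalgebra of $X\Om$ by Lemma~\ref{L:basic}(i). Since
$B/\theta \in \mcW$, the subalgebra $e(s)$ of $B$ lies in a single
$\theta$-class. By Lemma~\ref{L:basic}(i) again, this $\theta$-class is a
subalgebra, so it belongs to $\mcV$. Hence so do $e(s)$ and $h(e(s)) = A_s$.

\smallskip
\textbf{B}. \emph{If pieces $A_r$ and $A_s$ have a common element $b$, then
some piece contains both.}

\smallskip
If one of them is $\{b\}$, take the other. Otherwise both belong to $\mcV$ by
\textbf{A}. Using~(b), put $u \coloneqq f(r,r,s) = g(r,r,s) \in F$. For all
$a \in A_r$ and $c \in A_s$, condition~(a) and~\eqref{E:pieces} give
\begin{align*}
a &= f(a,b,b) \in f(A_r,A_r,A_s) \subseteq A_u,\\
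c &= g(b,b,c) \in g(A_r,A_r,A_s) \subseteq A_u.
\end{align*}

\smallskip
\textbf{C}. \emph{The relation
$\sigma \coloneqq \bigcup_{s \in F} (A_s \times A_s)$ is a witness for $A$.}

\smallskip
This relation is reflexive and symmetric. It is compatible with the operations
by~\eqref{E:pieces} and transitive by \textbf{B}, so it is a congruence. As
$\mcW$-equivalent terms have $\sigma$-related images, $A/\sigma$ is a
homomorphic image of $F$, and so belongs to $\mcW$.

Let a class $C = a/\sigma$ be a subalgebra. If $C = \{a\}$, then $C \in \mcV$.
Otherwise fix $a_0 \in C$ different from $a$, and let $a_1,\dots,a_n \in C$ be
arbitrary. Each of $a_0,\dots,a_n$ shares a piece with $a$, so repeated use of
\textbf{B} gives one piece containing $a,a_0,\dots,a_n$. By \textbf{A}, this
piece belongs to $\mcV$. Thus every identity of $\mcV$ in $n$ variables holds
at $a_1,\dots,a_n$, and hence $C \in \mcV$.
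\end{proof}

\section{Consequences and an example}\label{S:cor}

The removal of (c) is a minor point, since (c) follows from (b) unless
$f(x,x,y)$ and $g(x,x,y)$ are the same term. It does make the next statement
immediate. For an idempotent $\mcW$, this is \cite[Cor.~5.7]{PR22}.

\begin{corollary}
If $\mcV$ is congruence permutable and $\mcW$ is term idempotent, then
$\mcV \circ \mcW$ is a variety.
\end{corollary}
\begin{proof}
Take the same Mal'tsev term of $\mcV$ for both $f$ and $g$.
\end{proof}

Condition (b) may be weakened as well.\footnote{I recall a similar weakening,
phrased with a unary term idempotent, from Penza's doctoral work, but have not
been able to confirm this. No priority is claimed for the statements of this
section.}

\begin{corollary}\label{C:idem}
Theorem~\ref{T:main} remains true when \textup{(b)} is replaced by
\begin{itemize}
\item[(b$'$)] $f(r,r,s) = g(r,r,s)$ whenever $r$ and $s$ are idempotents of an
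algebra in $\mcW$.
\end{itemize}
\end{corollary}
\begin{proof}
Condition (b) was used only in \textbf{B}, for classes $r$ and $s$ with more
than one element. Such classes consist of term idempotents, so they are
idempotents of~$F$.
\end{proof}

The variety $\mcW$ is \emph{purely polarized} if it is term idempotent and has
a unary term idempotent $p(x)$ with $\mcW \models p(x) = p(y)$. Penza and
Romanowska prove the following result by a separate argument, noting that their
main theorem does not imply it.

\begin{corollary}[{\cite[Th.~6.10]{PR22}}]
If $\mcW$ is purely polarized, then $\mcV \circ \mcW$ is a variety for every
variety $\mcV$ of the same type.
\end{corollary}
\begin{proof}
Any idempotents $r$ and $s$ of an algebra in $\mcW$ satisfy
$r = p(r) = p(s) = s$. Hence the terms $f(x,y,z) \coloneqq x$ and
$g(x,y,z) \coloneqq z$ satisfy (a) and (b$'$), and Corollary~\ref{C:idem}
applies.
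\end{proof}

Finally, a $\sigma$-class need not itself be a piece. This is why
step~\textbf{C} deals with finitely many elements at a time.

\begin{example}
Let $\mcV$ be the variety of left-zero bands, defined by $xy = x$, and let
$\mcW$ be the variety of semilattices. Conditions (a) and (b) hold for
$f(x,y,z) \coloneqq xz$ and $g(x,y,z) \coloneqq zx$. Let $A = B$ be an infinite
left-zero band and $h$ the identity map. Take $X = A$, and let $e$ send each
term to its leftmost variable. Two terms are $\mcW$-equivalent exactly when
they contain the same variables, so the pieces are the nonempty finite subsets
of $A$. The only $\sigma$-class is their directed union $A$.
\end{example}

\end{document}
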